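# Learning the hedge from historical paths: optimal residual risk and optimal accuracy of hedged Monte-Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well an option can be hedged and priced from $n$ historical paths observed at $N$ dates, when the $d$ underlying assets follow a diffusion of unknown drift and volatility. If the volatility has smoothness $\beta>1$ and is unknown on a bounded window of times and prices, the smallest achievable residual risk is of order $N^{-1/2}+n^{-(\beta+1)/d}$. The smallest pricing error is this risk divided by $\sqrt n$. The pricing result holds without drift, and survives an unknown drift under explicit conditions on smoothness and sampling. If a smooth volatility is unknown everywhere, the optimal risk is $\min(n,N)^{-1/2}$ up to logarithms. We construct schemes that reach these rates and prove that no method does better.

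## 1 Introduction

Delta hedging does two things for a Monte-Carlo computation. It cancels most of the fluctuations of the pay-off, and it cancels the effect of the trend. Potters, Bouchaud and Sestovic [1] built their hedged Monte-Carlo method (HMC) on these two facts. They fit the price and the hedge together on paths drawn under the objective probability, possibly historical ones. They observe standard deviations five to ten times smaller than without hedging, and estimate the error of a historical price as the residual risk divided by $\sqrt n$. With the exact hedge, rebalanced $N$ times, that risk is of order $N^{-1/2}$ [2]. But the hedge must itself be learned from the paths, and [1] does not quantify what this costs.

The closest later analysis that we know is by Belomestny, Häfner and Urusov [3], who learn a hedging control variate by regression in a known model. For a hedge with $k$ bounded derivatives, their bound gives a residual risk of at best $N^{-1/2}+n^{-k/(2k+d)}$. Mou [4] learns a value function and its gradient from one ergodic trajectory, at the inverse square root of its length. Minimax rates are known for estimating the volatility itself from repeated paths [5,6], and [6] notes that the number of paths can limit the accuracy at any sampling frequency. Rates beyond $n^{-1/2}$ are also known for ordinary integrals [7,8]. We know of no optimal rate for a learned hedge, or for the price that it produces.

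This paper supplies these rates. Compared with the work above, there are four gains:

- The learning term in the residual risk becomes $n^{-(\beta+1)/d}$. The hedge has about $k=\beta+1$ derivatives, so the exponent $k/(2k+d)$ is replaced by $k/d$, although the model is now unknown.
- The pricing error can be far below the Monte-Carlo rate. For one asset it is $(nN)^{-1/2}+n^{-\beta-3/2}$.
- An unknown drift costs nothing in the hedging rate. Under the conditions of Theorem 2 it costs nothing in the pricing rate either.
- The lower bounds cover every method, including regression and neural networks. They show that the error rule of [1], applied to the best learnable hedge, is the true limit of accuracy.

## 2 Basic principles of the method

**The model.** Discounted prices, measured from their initial values, follow
$$dX_t=b(t,X_t)\,dt+a(t,X_t)^{1/2}dW_t,\qquad X_0=0\in\mathbb R^d,\quad 0\le t\le1 .$$
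We observe $n$ independent paths at the dates $t_k=k\tau$, where $\tau=1/N$. Write $Z_k=(t_k,X_{t_k})$ and $\Delta X_k=X_{t_{k+1}}-X_{t_k}$.

Let $C^\nu$ be the parabolic Hölder space on $\mathbb R^{1+d}$, in which a time derivative counts twice. Fix non-integers $\beta>1$ and $\gamma>0$, and a constant $\Lambda>1$. We assume
$$\Lambda^{-1}I\le a\le\Lambda I,\qquad \|a-I\|_{C^\beta}\le\Lambda,\qquad \|b\|_{C^\gamma}\le\Lambda ,$$
and put $\alpha=\min(\beta,\gamma+1)$ and $D=d+2$.

Call this set of matrices $\mathcal A_\infty$. Let $\mathcal A_Q$ be the subset on which $a=I$ outside a fixed closed box $Q\subset(0,1)\times\mathbb R^d$, the *window*. The window plays the role of the usual assumption that a design density is bounded below.

The pay-off $g$ is Lipschitz and not affine, for example a call. For a volatility $c$, let $u_c$ solve
$$\partial_tu_c+\tfrac12c:\nabla^2u_c=0,\qquad u_c(1,\cdot)=g .$$
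The price is $\mathcal C(a)=u_a(0,0)$.

A hedging rule turns the data into a premium $\hat x$ and an integrable trading strategy $\phi_k$. Its residual risk $\mathcal R$ is measured on a new objective path, averaging also over the data:
$$\mathcal R^2=E\Big(g(X_1)-\hat x-\sum_k\phi_k\cdot\Delta X_k\Big)^2 .$$
We study three minimax quantities:

- $\mathcal R^*$ is the infimum over rules of the supremum of $\mathcal R$ over $(a,b)$.
- $\mathcal E^*$ is the minimax root mean square error for $\mathcal C(a)$.
- $\mathcal E_0^*\le\mathcal E^*$ is the same error when $b=0$.

Constants in $\lesssim$ and $\asymp$ never depend on $n,N,a,b$.

**Theorem 1.** *On $\mathcal A_Q$, for all $n,N\ge1$,*
$$\mathcal R^*\asymp\rho:=N^{-1/2}+n^{-(\beta+1)/d},\qquad \mathcal E_0^*\asymp\rho/\sqrt n .$$

**Theorem 2.** *On $\mathcal A_Q$, if $\beta>1+d/2$ and $\gamma>d/2$, then*
$$\rho/\sqrt n\lesssim\mathcal E^*\lesssim\rho/\sqrt n+N^{-\alpha/2}.$$
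*In particular $\mathcal E^*\asymp\rho/\sqrt n$ whenever $N^{\alpha-1}\ge n$.*

**Theorem 3.** *On $\mathcal A_\infty$, if $\beta>1+d/2$ and $n\ge2$, both $\mathcal R^*$ and $\sqrt n\,\mathcal E_0^*$ lie, up to constants, between*
$$N^{-1/2}+n^{-1/2}(\log n)^{-\beta-2-d/2}\qquad\text{and}\qquad (N^{-1/2}+n^{-1/2})(\log n)^{D/4}.$$

Hedging and pricing are linked by an out-of-sample form of HMC. Learn a rule on $n$ paths, and average $g(X_1)-\sum_k\phi_k\cdot\Delta X_k$ over $n$ others. If $b=0$, this average is conditionally unbiased, with mean square error at most $\mathcal R^2/n$. Hence
$$\mathcal E_0^*(2n,N)\le\mathcal R^*(n,N)/\sqrt n .\tag{1}$$
For Theorems 1 and 3 it therefore suffices to bound $\mathcal R^*$ from above and $\mathcal E_0^*$ from below.

**The scheme in the window.** We correct a trial volatility repeatedly, using fresh paths and a finer resolution each time. Successive correction on fresh samples is an idea we take from sequential control variates [9]. Here the errors are measured in negative Sobolev norms, since the hedge and the price are insensitive to rapid oscillations.

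For a frequency $\xi=(\xi_0,\xi')$ dual to $z=(t,x)$, put
$$\langle\xi\rangle=(1+|\xi_0|+|\xi'|^2)^{1/2},\qquad \|F\|_\nu^2=\int\langle\xi\rangle^{2\nu}|\hat F(\xi)|^2d\xi ,$$
normalized so that $\|\cdot\|_0$ is the $L^2$ norm. The function $\langle\cdot\rangle$ is subadditive, and $\{\langle\xi\rangle\le r\}$ has volume $O(r^D)$. Let $P_h$ be the Fourier projection on $\{\langle\xi\rangle\le1/h\}$.

There are two settings. For Theorem 1 take $s=\sigma=1$. For Theorem 2, where $\alpha>D/2$, take $\sigma=D/2$ and $s\in(D/2,\alpha)$. In both, define the Hilbert norm
$$[F]_h^2=\int w_h|\hat F|^2d\xi,\qquad w_h(\xi)=\langle\xi\rangle^{-2}+h^{2-2\sigma}\langle\xi\rangle^{-2s}.$$
For a large constant $A$, the final resolution $h_*=2^{-J}$ is the smallest power of $1/2$ with
$$h_*\ge\max\big\{(A/n)^{1/d},\ (nN)^{-1/(2\beta+D)},\ N^{-\alpha/(2\beta+2\sigma)}\big\}.\tag{2}$$
Since $\alpha\le\beta$, we have $h_*\ge\sqrt\tau$.

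With $L=\lceil\alpha/2\rceil$, we use the high-order squared increments of [10]:
$$Y_k=\sum_{l=1}^L\frac{(-1)^{l-1}}{l\tau}\binom Ll\,(X_{t_{k+l}}-X_{t_k})^{\otimes2}.$$
For $L=1$, $\tau(Y_k-c(Z_k))$ is the wealth balance of a delta-hedged quadratic contract priced with volatility $c$.

Let $p(t,x)$ be the objective density of $X_t$. Fix a box $Q'\subset(0,1)\times\mathbb R^d$ with $Q$ in its interior, and a smooth cut-off $\chi$ supported inside $Q'$ and equal to one on $Q$. The scheme has three steps.

1. On $\lfloor n/2\rfloor$ paths, average the measure $\tau\sum_k\delta_{Z_k}$ and smooth it with a mollifier of small fixed width. Call the result $\hat p$. Put $\omega=\chi/\hat p$, or $\omega=0$ if $\hat p$ falls on $Q'$ below half the a priori lower bound on $p$.

2. Start from $c_0=I$. For $j=1,\dots,J$, put $h=2^{-j}$ and take $m_j=\lfloor2^{-d(J-j)}n/4\rfloor$ fresh paths. Let $\bar\mu$ be their average of
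$$\mu=\tau\sum_k\omega(Z_k)\big(Y_k-c_{j-1}(Z_k)\big)\delta_{Z_k}.$$
Let $c_j$ be the $[\cdot]_h$-projection of $c_{j-1}+P_h\bar\mu$ on the compact convex set $\mathcal A_Q$.

3. With $c=c_J$, quote $u_c(0,0)$ and hold $\phi_k=\nabla u_c(Z_k)$.

At most $n$ paths are used. If $n$ or $N$ is below a fixed threshold we take $c=I$. The upper bounds on $\mathcal R^*$ and $\mathcal E^*$ then only assert a bounded error, which is immediate.

## 3 Accuracy of the scheme

Let $q$ be the density of $X_t$ when $b=0$, and put $B=\frac12\operatorname{div}a-b\in C^{\alpha-1}$. We use four standard facts, all uniform over the model.

- **(S1)** Transition densities are bounded above and below by Gaussian kernels [11].
- **(S2)** The density solves $\partial_tp=\operatorname{div}(\frac12a\nabla p+Bp)$. Interior Schauder estimates [12,13] bound $p$ in $C^\alpha$ and $q$ in $C^\beta$ on compact subsets of $(0,1)\times\mathbb R^d$.
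- **(S3)** We have $|u_c(t,x)-g(x)|\lesssim\sqrt{1-t}$. Rescaled Schauder estimates therefore bound the derivatives of $u_c$ of parabolic order $j=1,2,3$ by $C(1-t)^{(1-j)/2}$. They also bound $\nabla^2u_c$ in $C^\beta$ for $t\le t'<1$. If $c=I$ for $t\ge t'$, the estimate for the Cauchy problem [12] gives $\sup|\nabla^2(u_c-u_I)|\lesssim\|c-I\|_{C^{1/2}}$.
- **(S4)** For $|\nu|<\nu'$, we have $\|F_1F_2\|_\nu\lesssim\|F_1\|_{C^{\nu'}}\|F_2\|_\nu$ [14]. For compactly supported $F$, finite differences and Plancherel's theorem give $\int_{\langle\xi\rangle>r}|\hat F|^2\lesssim r^{-2\nu'}\|F\|_{C^{\nu'}}^2$. The constant is proportional to the volume of the unit neighbourhood of the support.

The first lemma says that a path averages out oscillations. Its proof uses Kaplan's Hilbert transform device [15].

**Lemma 1.** *If $F$ is Hölder continuous, complex valued and supported in $Q$, then $E\big|\int_0^1F(t,X_t)dt\big|^2\lesssim\|F\|_{-1}^2$.*

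*Proof.* For $t\in\mathbb R$ let $U(t,x)=E_{t,x}\int_t^\infty F(t',X_{t'})dt'$, and put $V=e^{\lambda t}U$. For large $\lambda$, the functions $V,\nabla V,\nabla^2V,\partial_tV$ are square integrable, and
$$-\partial_tV-\tfrac12\operatorname{div}(a\nabla V)+B\cdot\nabla V+\lambda V=e^{\lambda t}F .$$
Let $H$ be the Fourier multiplier $-i\operatorname{sign}\xi_0$. Test the equation against $V+HV/(2\Lambda^2)$ and take real parts:
$$\frac1{2\Lambda^2}\int|\xi_0||\hat V|^2+\frac1{4\Lambda}\|\nabla V\|_0^2+\lambda\|V\|_0^2-C\|\nabla V\|_0\|V\|_0\le2\|e^{\lambda t}F\|_{-1}\|V\|_1 .$$
For a large fixed $\lambda$, this and (S4) give $\|V\|_1\lesssim\|F\|_{-1}$. By the Markov property, the second moment in the statement equals
$$2\operatorname{Re}\int p\,\bar F\,U\le2\|F\|_{-1}\|\chi pe^{-\lambda t}V\|_1 .$$
We conclude by (S2) and (S4), since $\alpha>1$. ∎

**Lemma 2.** *Conditionally on the path up to $t_k$, $Y_k$ has bounded second moment and mean $a(Z_k)+O(\tau^{\alpha/2})$.*

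*Proof.* Take $Z_k$ as the origin of coordinates $(\theta,y)$, and put $\varrho=\sqrt\theta+|y|$. Along the path, $E\varrho^j\lesssim\theta^{j/2}$, which gives the second moment bound.

By Taylor's formula, $a$ is a polynomial plus $O(\varrho^\alpha)$, and $b$ is a polynomial plus $O(\varrho^{\alpha-1})$. The space-time generator therefore maps a polynomial to a polynomial plus $O(\varrho^{\alpha-1}(1+\varrho)^C)$. Iterating Dynkin's formula $L$ times shows that the expectation of any polynomial along the path is a polynomial in $\theta$ plus $O(\theta^{\alpha/2})$, with bounded coefficients.

The generator maps $y^{\otimes2}$ to $a+b\otimes y+y\otimes b$. This is a polynomial with constant term $a(Z_k)$, plus $O(\varrho^\alpha)$. One more integration gives
$$E\,y^{\otimes2}=\theta\,a(Z_k)+\sum_{l=2}^La_l\theta^l+O(\theta^{1+\alpha/2}).$$
The weights in $Y_k$ return the derivative at zero of any polynomial of degree at most $L$ that vanishes at zero. ∎

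**Proposition.** *The output $c$ of the scheme satisfies*
$$E\|a-c\|_{-1}^2\lesssim h_*^{2\beta+2},\qquad E\|a-c\|_{-s}^2\lesssim h_*^{2\beta+2\sigma}.$$

*Proof.* **The pilot.** Fix a non-integer $\alpha'\in(s,\alpha)$ and a small $\varepsilon>0$. By (S2), a narrow enough mollifier and a large enough $N$ ensure $\|E\hat p-p\|_{C^{\alpha'}(Q')}\le\varepsilon/2$.

The function $\hat p$ is an average of independent terms bounded in every $C^j(Q')$. Hoeffding's inequality, applied to finitely many derivatives on a fixed finite net, gives
$$\|\hat p-p\|_{C^{\alpha'}(Q')}\le\varepsilon$$
outside an event of probability $Ce^{-n/C}$. That event contributes negligibly, since $a-c$ is bounded and $h_*\ge n^{-1/d}$. We condition on a good pilot. Then $\omega$ is bounded in $C^\alpha$, and $\|\chi(1-p/\hat p)\|_{C^{\alpha'}}\le C_0\varepsilon$ with $C_0$ independent of $\varepsilon$.

**One step.** Condition also on $c_{j-1}$, and put $f=a-c_{j-1}$, $h=2^{-j}$ and $m=m_j$. By (2),
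$$mh^d\ge A/8,\qquad \frac{\tau}{mh^d}\le8h^{2\beta+2},\qquad \tau^\alpha\le h^{2\beta+2\sigma}.\tag{3}$$

We first compute the mean of $\mu$. Let $F_0=\omega pf$, which is bounded in $C^\alpha$. By Poisson summation, the part of $E\hat\mu(\xi)$ that comes from $f$ is
$$\sum_{l\in\mathbb Z}\hat F_0(\xi_0+2\pi lN,\xi').$$
On the strip $|\xi_0|\le\pi N$, the terms with $2^i\le|l|<2^{i+1}$ have total $L^2$ norm $O(2^{i/2}(2^iN)^{-\alpha/2})$, by Cauchy–Schwarz and (S4). These bounds are summable because $\alpha>1$. By Parseval's identity, the bias in Lemma 2 also contributes $O(\tau^{\alpha/2})$ in $L^2$ on the strip. The strip contains the frequencies kept by $P_h$, so
$$P_hE\mu=P_h(\omega pf)+S,\qquad\|S\|_0\lesssim\tau^{\alpha/2}.$$
Since $\chi=1$ on the support of $f$,
$$f-P_h\bar\mu=(1-P_h)f+P_h\big(\chi(1-p/\hat p)f\big)-S-P_h(\bar\mu-E\mu).\tag{4}$$
We bound the squared $[\cdot]_h$ norm of each term.

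- The first is $O(h^{2\beta+2})$ by (S4), because $w_h\le2h^2$ where $\langle\xi\rangle>1/h$.
- The second is at most $C_1\varepsilon^2[f]_h^2$ by (S4), with $C_1$ independent of $\varepsilon$.
- The third is $O(h^{2-2\sigma}\tau^\alpha)=O(h^{2\beta+2})$ by (3).

For the fourth term, fix $\langle\xi\rangle\le1/h$ and put $F=e^{-i\xi\cdot z}\omega f$. Then $\hat\mu(\xi)$ is $\tau\sum_kF(Z_k)$ plus the contribution of $Y_k-a(Z_k)$. That contribution has second moment $O(\tau)$. Indeed, its bias part is $O(\tau^{\alpha/2})$, and its conditionally centred terms are orthogonal when their indices differ by at least $L$.

For $t_k\le t<t_{k+1}$, the Lipschitz property of $\omega f$ and the inequality $\sqrt\tau\le h$ give
$$|F(Z_k)-F(t,X_t)|\lesssim\big(\sqrt\tau+|X_t-X_{t_k}|\big)\big(1+h^{-1}|f(t,X_t)|\big).$$
By (S1), replacing $\tau\sum_kF(Z_k)$ by $\int F(t,X_t)dt$ thus costs $O(\tau+\tau h^{-2}\|f\|_0^2)$ in mean square. Lemma 1 now yields
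$$E|\hat\mu(\xi)|^2\lesssim\int\frac{|\widehat{\omega f}(\zeta)|^2}{\langle\zeta-\xi\rangle^2}\,d\zeta+\tau+\tau h^{-2}\|f\|_0^2 .\tag{5}$$

In both settings,
$$\int_{\langle\xi\rangle\le1/h}w_h\,d\xi\lesssim h^{-d},\qquad \int_{\langle\xi\rangle\le1/h}\frac{w_h(\xi)}{\langle\zeta-\xi\rangle^2}\,d\xi\lesssim\frac{h^{-d}}{\langle\zeta\rangle^2}.\tag{6}$$
The first bound follows from the volume growth. It implies the second on the region $\langle\zeta-\xi\rangle\ge\langle\zeta\rangle/2$. On the remaining region, $\langle\zeta\rangle\le2\langle\xi\rangle\le2/h$. There the integral is $O(w_h(\zeta)\langle\zeta\rangle^d)$, and $w_h(\zeta)\langle\zeta\rangle^{D}\lesssim h^{-d}$.

Combining (3), (5) and (6),
$$E[P_h(\bar\mu-E\mu)]_h^2\lesssim A^{-1}\|f\|_{-1}^2+h^{2\beta+2}+h^{2\beta}\|f\|_0^2 .$$
For any $\varepsilon'>0$, splitting the frequencies at $\sqrt{\varepsilon'}/h$ and using (S4) gives
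$$h^{2\beta}\|f\|_0^2\le h^2\|f\|_0^2\le\varepsilon'\|f\|_{-1}^2+C_{\varepsilon'}h^{2\beta+2}.$$

**Iteration.** Projection on $\mathcal A_Q$ cannot increase the distance to $a$. Choose $\varepsilon$ small, then $A$ large, then $\varepsilon'$ small. The bounds on (4) give
$$E[a-c_j]_h^2\le2^{-2\beta-d-3}\,E[a-c_{j-1}]_h^2+Ch^{2\beta+2}.$$
Since $w_h\le2^dw_{2h}$, the numbers $x_j=2^{j(2\beta+2)}E[a-c_j]_{2^{-j}}^2$ satisfy $x_j\le x_{j-1}/2+C$. As $x_0$ is bounded, so is $x_J$. ∎

**The residual risk.** Condition on $c$, and put
$$v=u_c,\qquad r=\tfrac12(a-c):\nabla^2v,\qquad \psi_t=\nabla v(t,X_t).$$
Let $\bar t$ be the last date not after $t$. Itô's formula gives
$$g(X_1)-v(0,0)-\sum_k\nabla v(Z_k)\cdot\Delta X_k=\int_0^1r(t,X_t)dt+\int_0^1(\psi_t-\psi_{\bar t})\cdot dX_t .\tag{7}$$
By Lemma 1, (S3) and (S4), the first integral has second moment $O(\|a-c\|_{-1}^2)$.

For the second, put $\Gamma_t=|\nabla^2v(t,X_t)|$. The bounded process $\psi$ has diffusion coefficient of size comparable to $\Gamma_t$, and drift $O(1+\Gamma_t)$. Up to the end of the window the drift bound follows from (S3). After it, $\nabla v$ solves the backward heat equation and the drift is $\nabla^2v\,b$.

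Itô's formula for $|\psi|^2$ gives $E\int_0^T\Gamma_t^2dt\lesssim1+E\int_0^T\Gamma_tdt$ for $T<1$. Hence $E\int_0^1\Gamma_t^2dt\lesssim1$, and therefore $E\int_0^1|\psi_t-\psi_{\bar t}|^2dt\lesssim\tau$. As $a$ and $b$ are bounded, the second integral in (7) has second moment $O(\tau)$. Thus
$$\mathcal R\lesssim h_*^{\beta+1}+N^{-1/2}.$$

Take $\sigma=1$, and raise the three terms of (2) to the power $\beta+1$. The first is of order $n^{-(\beta+1)/d}$. The second is a weighted geometric mean of $n^{-(\beta+1)/d}$ and $N^{-1/2}$. The third is at most $N^{-1/2}$. So $\mathcal R\lesssim\rho$, and (1) completes the upper bounds of Theorem 1.

**The price under an unknown drift.** Taking expectations in (7) with $b=0$ gives, for any two volatilities,
$$\mathcal C(a)-\mathcal C(c)=\tfrac12\int q\,(a-c):\nabla^2u_c ,\tag{8}$$
where $q$ belongs to $a$. Since $s<\beta$, (S2)–(S4) bound $\|\chi q\nabla^2u_c\|_s$. Therefore $|\mathcal C(a)-\mathcal C(c)|\lesssim\|a-c\|_{-s}$.

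With $\sigma=D/2$, the Proposition bounds the root mean square error by a constant times
$$h_*^{\beta+D/2}\lesssim n^{-1/2-(\beta+1)/d}+(nN)^{-1/2}+N^{-\alpha/2}.$$
This is the upper bound of Theorem 2. The fit $c$ does not depend on $g$, so one fit prices all strikes at this rate.

## 4 Perturbations of the Bachelier model: no method does better

We take $b=0$ and prove $\mathcal E_0^*\gtrsim\rho/\sqrt n$ on $\mathcal A_Q$, one term at a time. Write $u=u_I$, and let $q_I$ be the Brownian density. For each $t<1$, the function $u(t,\cdot)$ is real analytic. It is not affine, because the heat semigroup is injective on Lipschitz functions.

**The finite number of dates.** There are an index $i$ and a smooth function $\varphi$, supported inside $Q$, such that
$$\int q_I\,\nabla\varphi\cdot\nabla\partial_iu\ne0 .$$
Otherwise $\operatorname{div}(q_I\nabla\partial_iu)$ vanishes inside $Q$ for every $i$. By analyticity it then vanishes for all $x$ at some time $t$. Multiplying by $\partial_iu$ and integrating shows that $u(t,\cdot)$ is affine, a contradiction.

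For small $\theta$, let $\tilde X_t=W_t+\theta\varphi(t,W_t)e_i$. This is a diffusion with drift $O(\theta)$ and matrix
$$a_\theta=I+\theta(e_i\otimes\nabla\varphi+\nabla\varphi\otimes e_i)+O(\theta^2)\in\mathcal A_Q .$$
By (8), with the roles of the two volatilities exchanged, and by (S3), $|\mathcal C(a_\theta)-\mathcal C(I)|\gtrsim\theta$. By Girsanov's theorem, the relative entropy between $\tilde X$ and the driftless diffusion with matrix $a_\theta$ is $O(\theta^2)$.

Put $\varphi_k=\varphi(t_k,W_{t_k})$. By a change of variables, the relative entropy of the sampled $\tilde X$ with respect to the sampled $W$ is
$$\sum_kE\Big[\frac{\theta(\varphi_{k+1}-\varphi_k)\Delta W_k^i}{\tau}+\frac{\theta^2(\varphi_{k+1}-\varphi_k)^2}{2\tau}-\log\big(1+\theta\,\partial_i\varphi(t_{k+1},W_{t_{k+1}})\big)\Big].$$
Gaussian integration by parts cancels the terms of order $\theta$, leaving $O(N\theta^2)$.

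By Pinsker's inequality and the triangle inequality, the data under $a_\theta$ and under $I$ are within $O(\theta\sqrt{nN})$ in total variation. Take $\theta$ to be a small multiple of $(nN)^{-1/2}$. Le Cam's two-point argument gives $\mathcal E_0^*\gtrsim(nN)^{-1/2}$.

**The finite number of paths.** This bound holds even under continuous observation. We hide bumps where no path goes, as Bakhvalov did for quadrature [7].

Choose a unit vector $e$ and a box $Q_0\subset Q$ on which $\partial_e^2u$ is bounded away from zero. Place in $Q_0$ a number $M\asymp h^{-D}$ of disjoint closed cells of duration $h^2$ and width $h$. Inside cell $l$ put a rescaled copy $\varphi_l$ of a fixed smooth nonnegative bump. For signs $\epsilon_l=\pm1$, define
$$a^\epsilon=I+\eta h^\beta\sum_l\epsilon_l\varphi_l\;e\otimes e .$$
For a small fixed $\eta$, all these matrices belong to $\mathcal A_Q$. By (S3), $\partial_e^2u_{a^\epsilon}$ keeps its sign on $Q_0$ and stays away from zero. By (8) and (S1), changing any one sign from $-1$ to $+1$ moves the price in a fixed direction by at least $\kappa\asymp h^{\beta+D}$.

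A path hits a given cell with probability $O(h^d)$. Indeed, after a hit it stays within distance $Ch$ for a time $h^2$ with probability at least $1/2$. On the other hand, its expected time in the enlarged cell is $O(h^D)$, by (S1).

Take $h$ to be a small multiple of $n^{-1/d}$. Each cell is then hit by some path with probability at most $1/4$. So with probability at least $1/2$, at least $M/2$ cells are missed by all paths.

Draw the signs uniformly, independently of the driving Brownian motions. Since $(a^\epsilon)^{1/2}$ is Lipschitz, pathwise uniqueness shows that changing the signs of missed cells leaves every path unchanged. Given the Brownian motions and the visited cells with their signs, the data are therefore fixed, and the $m$ remaining signs are uniform.

The sign vectors whose price lies in an open interval of length $k\kappa$ contain no chain of $k+1$ elements in the coordinatewise order. By Erdős's extension of Sperner's theorem [16], there are at most
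$$k\binom m{\lfloor m/2\rfloor}\le k\,2^m/\sqrt m$$
of them. Take $k=\lfloor\sqrt m/2\rfloor$. Every estimator then errs by at least $k\kappa/2$ with conditional probability at least $1/2$. Hence
$$\mathcal E_0^*\gtrsim\kappa\sqrt M\asymp h^{\beta+D/2}\asymp n^{-1/2-(\beta+1)/d}.$$
Together with (1) and $\mathcal E^*\ge\mathcal E_0^*$, the two bounds complete Theorems 1 and 2.

## 5 Purely historical pricing without a window

We now prove Theorem 3, where the volatility is known nowhere.

**Learning the volatility.** Choose $R\asymp\sqrt{\log n}$ so that $P(\sup_t|X_t|>R)\lesssim1/n$. Cut off $a-I$ smoothly to get a matrix $a_R$ that equals $a$ on $[0,1]\times\{|x|\le R\}$ and equals $I$ outside $[-1,2]\times\{|x|\le R+1\}$. It belongs to the compact convex class $\mathcal A'$ defined by this support, the same ellipticity bounds, and Hölder constant $C\Lambda$.

Fix $s\in(D/2,\beta)$. By (S4), $\|a_R-I\|_s^2\lesssim R^d$. Since $s>D/2$, evaluation at $z$ is represented in this Hilbert space by a kernel $K_z$ of constant norm.

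Use $Y_k=\Delta X_k^{\otimes2}/\tau$, whose conditional mean is $a(Z_k)+O(\sqrt\tau)$. Start from $c_1=I$. On path $i$, compute
$$G_i=\tau\sum_k\mathbf 1_{|X_{t_k}|\le R}\,\big(Y_k-c_i(Z_k)\big)K_{Z_k},$$
and let $c_{i+1}$ be the $\|\cdot\|_s$-projection of $c_i+\eta G_i$ on $\mathcal A'$. This is projected stochastic gradient descent, and we follow its usual analysis for small noise [17].

Put $f_i=a_R-c_i$ and $\|f\|_*^2=E\,\tau\sum_k\mathbf 1_{|X_{t_k}|\le R}|f(Z_k)|^2$. Given $c_i$, Cauchy–Schwarz and the orthogonality of martingale increments give
$$E\langle G_i,f_i\rangle_s\ge\tfrac12\|f_i\|_*^2-C\tau,\qquad E\|G_i\|_s^2\le C(\|f_i\|_*^2+\tau).$$
For a small constant $\eta$, it follows that
$$E\|f_{i+1}\|_s^2\le E\|f_i\|_s^2-\tfrac\eta2E\|f_i\|_*^2+C\tau .$$
Sum over $i$, and let $c$ be the average of $c_1,\dots,c_n$. By convexity, $E\|a_R-c\|_*^2\lesssim R^d/n+\tau$. Since $a$ and $c$ are bounded and parabolically Lipschitz, on a new path we have
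$$E\int_0^1|a-c|^2(t,X_t)\,dt\lesssim(\log n)^{d/2}/n+\tau .\tag{9}$$

**The residual risk.** Apply (7) with this $c$. By (S3), $|r|\lesssim|a-c|(1-t)^{-1/2}$. Splitting at $t=1-1/n$ gives
$$\Big(\int_0^1|r|\,dt\Big)^2\lesssim\log n\int_0^1|a-c|^2dt+\frac1n .$$
Also by (S3), $E|\psi_t-\psi_{\bar t}|^2\lesssim\min\{1,\tau/(1-t)\}$. Its integral is at most
$$\tau\log(eN)\lesssim(\tau+1/n)\log n .$$
With (9), we get $\mathcal R^2\lesssim(\log n)^{D/2}(\tau+1/n)$. This and (1) give the upper bounds.

**The lower bound.** Section 4 already gives the term in $N$, and handles bounded $n$. For large $n$, choose $x_*\ne0$ and a unit vector $e$ with $\partial_e^2u_I(0,x_*)\ne0$. Put $T=|x_*|^2/(2\log n)$.

Add to $I$ a single bump of height $\eta T^\beta$ in the direction $e\otimes e$, in a cell of duration $T^2$ and width $T$ at $(T,x_*)$. On any fixed enlargement of this cell, $q_I\asymp T^{-d/2}/n$.

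The hitting estimate of Section 4 shows that some path meets the cell with probability $O(T^{d/2})$, which tends to zero. Until then the two models agree, so the data cannot distinguish them. By (8) and (S3), their prices differ by an amount of order
$$T^{\beta+D}\cdot T^{-d/2}/n\asymp n^{-1}(\log n)^{-\beta-2-d/2}.$$
The two-point argument and (1) finish the proof of Theorem 3. ∎

## 6 Conclusion and prospects

The hedging of historical paths has two limits. Discrete dates leave a risk of order $N^{-1/2}$, and regions that no path has visited leave a risk that depends only on $n$. In a window the second term is $n^{-(\beta+1)/d}$. Without a window it is $n^{-1/2}$ up to logarithms, so that a smooth driftless model can be priced with error about $1/n$ when $N\ge n$, and no better. In both cases the optimal driftless pricing error is the optimal residual risk divided by $\sqrt n$.

These results concern independent diffusion paths, European pay-offs and known smoothness. They count paths rather than arithmetic operations, and the schemes have not been tested numerically. We have not found the optimal pricing rate under an unknown drift outside the conditions of Theorem 2, although the hedging results need no such conditions on the drift. Early exercise and stochastic volatility are natural next questions.
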